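\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pa}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Gevrey normal forms of hyperbolic vector fields:\\ a short proof, and the loss of regularity at a saddle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stolovitch stated that a Gevrey germ of vector field with hyperbolic linear part can be normalized, or linearized when this is formally possible, by a Gevrey diffeomorphism whose loss of regularity is governed by the small divisors alone. We show that these statements are false for saddles, even analytic ones. They become true once the Gevrey order of the formal conjugacy is multiplied by a spectral constant $\kappa$, equal to $1$ for sinks and sources. We give a short proof of the corrected theorems, which uses neither invariant manifolds nor Whitney's extension theorem, and we show that $\kappa$ is optimal for planar saddles satisfying Bruno's condition without resonance.
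\end{abstract}

\section{Introduction}

Let $X=S+R$ be a germ of smooth vector field at $0\in\R^n$, where $S$ is linear and $R=O(|x|^2)$. We ask how regular a change of coordinates can be if it brings $X$ to $S$ or, failing that, to a normal form. Throughout, $S$ is diagonalizable over $\mathbb C$ and {\bf hyperbolic}: its eigenvalues $\lambda_1,\dots,\lambda_n$ have nonzero real parts. It is a {\bf saddle} if both signs occur. Diffeomorphisms fix $0$ and act by $\Phi^*X=(D\Phi)^{-1}X\circ\Phi$. In the smooth category the question is purely formal.

\begin{theo}[Sternberg \cite{Ste}, Chen \cite{Chen}]
Two smooth germs with hyperbolic linear parts are smoothly conjugate as soon as they are formally conjugate.
\end{theo}

In the analytic category one has to control the {\bf divisors} $(Q,\lambda)-\lambda_i$, where $Q\in\mathbb N^n$ and $|Q|\ge2$. Let $\omega_p$ be the minimum of $1$ and of the moduli of the nonzero divisors with $|Q|\le 2^p$, and let
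$$B_q=\sum_{p=0}^q2^{-p}\ln\frac1{\omega_{p+1}}.$$

\begin{theo}[Bruno \cite{Bruno}]\label{bruno}
If $(B_q)$ is bounded, an analytic $X$ which is formally linearizable is analytically linearizable.
\end{theo}

The Gevrey classes lie in between. Formal Gevrey linearization is due to Carletti and Marmi \cite{CM,Car}, and formal Gevrey normalization to Iooss, Lombardi and Stolovitch \cite{IL,LS}. The main theorems of Stolovitch \cite{Sto} assert that these formal conjugacies come from true conjugacies, with no further loss. P\"oschel \cite{Po} later stated an ultradifferentiable linearization theorem of the same kind for maps.

Our aim was a simpler proof of the theorems of \cite{Sto}. {\bf They cannot be proved as stated, because they are false for saddles.} We give counterexamples, and a short proof of the theorems with corrected orders. The two theorems above are not used.

\subsection{Definitions}

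\begin{defi}
Let $\alpha\ge1$. A smooth map $f$ is {\bf $\alpha$-Gevrey on a set} if $|D^kf|\le C^{k+1}k!^\alpha$ on that set, for some $C$ and all $k\ge0$. A germ is $\alpha$-Gevrey if this holds on a neighborhood of $0$. It is {\bf flat} if its Taylor series at $0$ vanishes. A formal series $\sum f_Qx^Q$ is {\bf $s$-Gevrey} if $|f_Q|\le C^{|Q|+1}|Q|!^s$.
\end{defi}

Thus an $\alpha$-Gevrey germ has an $(\alpha-1)$-Gevrey Taylor series. A {\bf normal form} is a vector field $N$ with linear part $S$ such that $[S,N]=0$, where $[X,Y]=DY\cdot X-DX\cdot Y$.

\begin{defi}
$S$ satisfies {\bf Siegel's condition of order $\tau\ge0$} if its nonzero divisors have modulus at least $c|Q|^{-\tau}$ for some $c>0$. It satisfies {\bf condition $(B_\delta)$}, $\delta\ge0$, if $B_q-\delta q\ln2$ is bounded above. We set
$$\kappa=1+\max\Big\{\frac{|\mathrm{Re}\,\lambda_i|}{|\mathrm{Re}\,\lambda_j|}\ :\ \mathrm{Re}\,\lambda_i\,\mathrm{Re}\,\lambda_j<0\Big\}$$
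if $S$ is a saddle, and $\kappa=1$ otherwise.
\end{defi}

Condition $(\omega_{\beta,\alpha})$ of \cite{Sto} asks that $2B_q-(\beta-\alpha)2^{-q}\ln(2^q!)$ be bounded above. By Stirling's formula, it is $(B_\delta)$ with $\delta=(\beta-\alpha)/2$.

\subsection{Statements}

Let $X=S+R$ be $\alpha$-Gevrey, $\alpha\ge1$. Theorems 1.7 and 1.11 of \cite{Sto} make the following assertions.
\begin{itemize}
\item[(L)] If $\beta\ge\alpha$, $S$ satisfies $(\omega_{\beta,\alpha})$ and $X$ is formally linearizable, then $X$ has a $\beta$-Gevrey linearization.
\item[(N)] If $S$ satisfies Siegel's condition of order $\tau$, then an $(\alpha+\tau+1)$-Gevrey diffeomorphism conjugates $X$ to a normal form of the same class.
\end{itemize}
Here is what we prove in their place.

\begin{theo}\label{lin}
If $S$ satisfies $(B_\delta)$ and the $\alpha$-Gevrey germ $X$ is formally linearizable, then $X$ has a $\gamma$-Gevrey linearization, with
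$$\gamma=1+\kappa(\alpha-1+\delta).$$
\end{theo}

\begin{theo}\label{nf}
If $S$ satisfies Siegel's condition of order $\tau$, then a $\gamma$-Gevrey diffeomorphism conjugates the $\alpha$-Gevrey germ $X$ to a $\gamma$-Gevrey normal form, with
$$\gamma=1+\kappa\max(\alpha-1,\tau+1).$$
\end{theo}

\begin{coro}
Assertions {\rm(L)} and {\rm(N)} are true when $S$ is not a saddle.
\end{coro}
\begin{proof}
For $\kappa=1$ the orders obtained are $(\alpha+\beta)/2\le\beta$ and $\max(\alpha,\tau+2)\le\alpha+\tau+1$.
\end{proof}

For saddles, some factor depending on the ratios of the eigenvalues is unavoidable.

\begin{theo}\label{counter}
\begin{enumerate}
\item[(a)] Let $\alpha>1$ and let $b>1$ be irrational. There is an $\alpha$-Gevrey germ in $\R^2$, with Taylor series $-x\pa_x+by\pa_y$, which has no $\gamma$-Gevrey conjugacy to a smooth normal form for $\gamma<1+(1+b)(\alpha-1)$.
\item[(b)] Let $b>4$ be irrational. There is an analytic germ in $\R^3$, with eigenvalues $-1,-2,b$, which has no $\gamma$-Gevrey conjugacy to a smooth normal form for $\gamma<1+b/2$.
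\item[(c)] Let $\beta>1$. There is a formally linearizable analytic saddle in $\R^2$ which satisfies $(\omega_{\beta,1})$ and has no $\beta$-Gevrey linearization.
\end{enumerate}
\end{theo}

\begin{coro}
Assertion {\rm(L)} is false for all $\beta\ge\alpha\ge1$ except $\alpha=\beta=1$, where it is Theorem \ref{bruno}. Assertion {\rm(N)} is false for every $\alpha\ge1$.
\end{coro}
\begin{proof}
In (a) and (b), let $b$ be the square root of a large nonsquare integer. A nonzero divisor is $kb-\ell$ with integers $|k|,|\ell|\le2|Q|$, and $(kb-\ell)(kb+\ell)$ is a nonzero integer. So Siegel's condition holds with $\tau=1$, and hence so does $(B_0)$. The lower bounds for $\gamma$ tend to infinity with $b$. This disproves (N), and (L) for $\alpha>1$. Part (c) disproves (L) for $\alpha=1<\beta$.
\end{proof}

In (a) we have $\kappa=1+b$. For these saddles, Theorem \ref{lin} is therefore sharp when $\delta=0$, and Theorem \ref{nf} is sharp when $\alpha\ge\tau+2$. We do not claim sharpness in the other cases.

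\subsection{Idea of the proof}

As in \cite{Sto}, we first find a formal Gevrey conjugacy and realize it by Borel's theorem. This leaves a flat remainder, of class $\beta=1+s$, say. In \cite{Sto} one then straightens Gevrey stable and unstable manifolds, splits the remainder by a Gevrey--Whitney theorem, and solves a family of cohomological equations along a path of vector fields.

We cut the remainder instead into two pieces supported in fixed cones. An orbit which is in the cone around the stable space at time $t$ is then $O(e^{-at})$-close to $0$. There the remainder has size $\exp(-ce^{at/s})$. So its pull-back by the flow is integrable in $t$, and the flow of this time-dependent field converges to the conjugacy. The other piece is removed by reversing time. The same estimate produces the smooth normal form.

It also explains the loss. If $b>0$ is the largest expansion rate, $k$ derivatives of the pull-back cost a factor $e^{bkt}$, and
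$$\sup_{t\ge0}\ e^{bkt}\exp(-ce^{at/s})$$
is $k!^{sb/a}$ up to a factor $C^{k+1}$. This factor is missed in the proof of \cite[Proposition 3.3]{Sto}, where the Gevrey bounds of the flow are taken to be uniform for $t\in[0,\infty)$. The theorem invoked there \cite{Kom80} gives uniformity on compact time intervals only.

The limit we use is Nelson's wave operator \cite{Nel}. Cones already occur in \cite{Ste,Chen}, and the splitting into a forward and a backward piece is classical \cite{Rou,IY}. The formal estimates of Section 2 are variants of known ones, proved here to keep the argument complete. The facts we need about Gevrey functions are proved in the appendix, except for the inverse function theorem. The letters $C,c$ denote positive constants which may change from line to line.

\section{Formal Gevrey conjugacies}

We use complex linear coordinates in which $S$ is diagonal. For a formal map $F$ without constant term, let $F_k$ be its homogeneous part of degree $k+1$, which we say has {\bf weight} $k$. Let $|F_k|$ be the maximum, over the components of $F_k$, of the sum of the moduli of the coefficients, and let $\bar F(t)=\sum|F_k|t^k$. Expanding the products gives the coefficientwise inequalities
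\begin{equation}\label{maj}
\overline{F\circ G}\preceq\bar G\cdot\bar F(t\bar G),\qquad \overline{DF\cdot G}\preceq(t\bar F)'\,\bar G .
\end{equation}
The operator $[S,\cdot]$ multiplies $x^Q\pa_i$ by $(Q,\lambda)-\lambda_i$. The monomials in its kernel are called resonant. Every $G$ is uniquely $[S,U]+N$, where $N$ has only resonant terms and $U$ has none. By uniqueness, $U$ and $N$ are real in the original coordinates if $G$ is. Finally, $(\Id+U)^*(S+R)=S+N$ is equivalent to
\begin{equation}\label{conj}
[S,U]+N=R\circ(\Id+U)-DU\cdot N .
\end{equation}

The next result is in \cite{IL,LS} with the order $s+\tau+1$. For the absence of loss when $s$ is large, see also Wu \cite{Wu}.

\begin{prop}\label{fnf}
Let $S$ satisfy Siegel's condition of order $\tau$, let $S+R$ be a formal $s$-Gevrey field, and let $\sigma=\max(s,\tau+1)$. Then a formal $\sigma$-Gevrey diffeomorphism $\Id+U$ conjugates $S+R$ to a formal normal form.
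\end{prop}
\begin{proof}
Let $G$ be the right side of \eqref{conj}, with $U,N$ of weights $\ge1$. Then $G_k$ involves only the $U_j,N_j$ with $j<k$. So the decomposition $G_k=[S,U_k]+N_k$ solves \eqref{conj} recursively. Write $|G_k|=(k-1)!^\sigma g_k$. Since $\sigma\ge s$ and $\sigma\ge\tau+1$, there is $A$ such that
$$|R_k|\le A^k(k-1)!^\sigma,\qquad (k+1)|U_k|\le A\,k!^\sigma g_k,\qquad |N_k|\le(k-1)!^\sigma g_k .$$
Insert these bounds in \eqref{maj}. In each term of weight $k$ the arguments of the factorials add up to $k-1$, so the product of the factorials is at most $(k-1)!$. Hence $g=\sum_{k\ge1}g_kt^k$ satisfies
$$g\preceq\Theta(t,g):=\sum_{j\ge1}(At)^j(1+Ag)^{j+1}+Ag^2 .$$
The function $\Theta$ is analytic with nonnegative coefficients, and $\Theta=\pa_g\Theta=0$ at $(0,0)$. So $w=\Theta(t,w)$ has an analytic solution with $w(0)=0$, and $g\preceq w$ by induction on $k$. Thus $g_k\le C^k$.
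\end{proof}

For linearization we apply Bruno's dyadic scheme to one finite jet at a time. Resonances are allowed. Compare \cite{CM,Car,Po}, and the iterative proofs in \cite{Ber,GM}.

\begin{prop}\label{flin}
If $S$ satisfies $(B_\delta)$, a formally linearizable $s$-Gevrey formal field $X$ has an $(s+\delta)$-Gevrey formal linearization.
\end{prop}
\begin{proof}
Starting from $\Psi^0=\Id$, we construct formal diffeomorphisms $\Psi^p$ such that $(\Psi^p)^*X=S+R^p$, where $R^p$ has weights $\ge d:=2^p$.

Let $T$ be the part of $R^p$ of weights $<2d$. We claim that it has no resonant term. A linearization $\Phi$ of $S+R^p$ satisfies $[S,\Phi]=R^p\circ\Phi$. So its part $\Phi_{<d}$ of weights $<d$ preserves $S$. Then $\Phi\circ\Phi_{<d}^{-1}=\Id+V$ is again a linearization, and $V$ has weights $\ge d$. Thus $[S,V]=R^p\circ(\Id+V)$, which equals $T$ in weights $<2d$. This proves the claim.

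Let $U$ be the solution of $[S,U]=T$ without resonant terms, and let $\Psi^{p+1}=\Psi^p\circ(\Id+U)$. By \eqref{conj},
\begin{equation}\label{step}
R^{p+1}=R^p\circ(\Id+U)-T-DU\cdot R^{p+1},
\end{equation}
which has weights $\ge2d$. The $\Psi^p$ converge formally to a linearization $\Psi$, which agrees with $\Psi^p$ in weights $<2^p$.

Fix $m\ge1$ and set $\|F\|_r=\sum_{k\le m}|F_k|r^k$. By \eqref{maj}, $\|F\circ G\|_r\le\|G\|_r\|F\|_{r\|G\|_r}$. We have $|R^0_k|\le A^kk!^s\le(Am^s)^k$ for $k\le m$, with $A$ independent of $m$. So $\|R^0\|_{r_0}\le1$ for $r_0=(2Am^s)^{-1}$.

Suppose that $\|R^p\|_{r_p}\le1$. Put $r_{p+1}=\mu r_p$, where $\mu^d=\omega_{p+1}/(8d)$. Then $\|T\|_{r_{p+1}}\le\mu^d$ and $u:=\|U\|_{r_{p+1}}\le1/(8d)$. It follows that $(1+u)^{d+1}\le2$ and $\mu(1+u)\le1$. Now \eqref{step} gives
$$\|R^{p+1}\|_{r_{p+1}}\le(1+u)^{d+1}\mu^d+\mu^d+2du\,\|R^{p+1}\|_{r_{p+1}}\le\tfrac38+\tfrac14\|R^{p+1}\|_{r_{p+1}},$$
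so $\|R^{p+1}\|_{r_{p+1}}\le1$. Also $\|\Psi^{p+1}\|_{r_{p+1}}\le(1+2^{-p-3})\|\Psi^p\|_{r_p}$, whence $\|\Psi^p\|_{r_p}\le2$ for all $p$. If $2^q\le m<2^{q+1}$, we obtain $|\Psi_m|\le2r_{q+1}^{-m}$, where
$$r_{q+1}^{-1}=2Am^se^{B_q}\prod_{p\le q}2^{(p+3)2^{-p}}\le Cm^{s+\delta}.$$
Since $m^m\le e^mm!$, the series $\Psi$ is $(s+\delta)$-Gevrey.
\end{proof}

\subsection{Proof of Theorems \ref{lin} and \ref{nf}}

The next two sections establish the following result, which needs no arithmetic condition.

\begin{theo}\label{flat}
Let $X$ be a $\beta$-Gevrey germ with linear part $S$, where $\beta>1$, and let $\gamma=1+\kappa(\beta-1)$.
\begin{enumerate}
\item[(i)] If $R$ is flat and $\beta$-Gevrey, then $X$ is $\gamma$-Gevrey conjugate to $X+R$.
\item[(ii)] If $[S,X]$ is flat, then $X$ is $\gamma$-Gevrey conjugate to a $\gamma$-Gevrey normal form.
\end{enumerate}
\end{theo}

Let $\sigma=\alpha-1+\delta$ for Theorem \ref{lin}, and $\sigma=\max(\alpha-1,\tau+1)$ for Theorem \ref{nf}. Proposition \ref{flin} or \ref{fnf} gives a formal $\sigma$-Gevrey conjugacy. If $\sigma=0$, then $X$ is analytic and the conjugacy converges, so we are done. Otherwise, by Lemma \ref{borel}, it is the Taylor series of a $\beta$-Gevrey diffeomorphism $\Phi$, with $\beta=1+\sigma\ge\alpha$. The field $\Phi^*X$ is $\beta$-Gevrey. In the first case $\Phi^*X-S$ is flat and we apply (i). In the second case $[S,\Phi^*X]$ is flat and we apply (ii). \qed

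\section{Gevrey flat data supported in a cone}

Let $\beta=1+s>1$ and $\gamma=1+\kappa s$. Choose a Euclidean structure for which $S$ is a normal operator. Write $x=x'+x''$ along the stable and unstable spaces of $S$, which are orthogonal. With $\Lambda=4\sqrt n$, set
$$\Gamma_+=\{|x''|\le\Lambda|x'|\},\qquad\Gamma_-=\{|x'|\le\Lambda|x''|\}.$$
In this section the stable space is nonzero. Let $a$ be the least $|\mathrm{Re}\,\lambda_i|$ among the stable eigenvalues, let $b=\max_i\mathrm{Re}\,\lambda_i\ne0$, and let $b^+=\max(b,0)$. Then $1+b^+/a\le\kappa$. We use the pointwise seminorms
$$[f]_{x,r}=\sum_{k\ge1}\frac{|D^kf(x)|}{k!^\beta}r^k,\qquad\|f\|_{x,r}=|f(x)|+[f]_{x,r},$$
and their rules for products and compositions (Lemma \ref{rules}). In Gronwall and continuity arguments the sums are first truncated at a finite order; the resulting bounds do not depend on that order.

We consider two smooth germs $Y$ and $R$ such that:
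\begin{itemize}
\item $Y=S+F$, where $F=O(|x|^2)$ is $\beta$-Gevrey on $\Gamma_+$ near $0$;
\item $R$ is $\beta$-Gevrey, flat, and supported in $\Gamma_+$.
\end{itemize}
We extend $F$ and $R$ to $\R^n$ by multiplying them by a cutoff equal to $1$ near $0$. The derivative of $q=\Lambda^2|x'|^2-|x''|^2$ along $S$ is at most $-c|x|^2$. So, if the support of the cutoff is small, $q$ is also nonincreasing along the flow $\phi^t$ of $Y$.

\subsection{The main estimate}

\begin{lemm}\label{key}
There are a ball $B$ around $0$ and a constant $C$ such that, for all $x\in B$, all $t,w\ge0$ and all $k\ge0$,
$$\big|D^k\big((e^{wS}\circ\phi^t)^*R\big)(x)\big|\le C^{k+1}k!^\gamma e^{-t-w}.$$
\end{lemm}
\begin{proof}
Let $T=t+w$. Then $e^{wS}\circ\phi^t=\psi_T$, where $\psi_u$ is the flow of $S+F_u$, with $F_u=F$ for $u\le t$ and $F_u=0$ for $u>t$. Put $x_u=\psi_u(x)$. If $x_T\notin\Gamma_+$, then $\psi_T^*R$ vanishes near $x$. So assume that $x_T\in\Gamma_+$. All constants below are independent of $x,t,w$.

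\smallskip\noindent{\it The orbit.} For $0\le u\le T$ we have $q(x_u)\ge q(x_T)\ge0$, that is, $x_u\in\Gamma_+$. Hence $\frac d{du}|x'_u|\le-a|x_u'|+C|x_u'|^2$. For $B$ small, integration gives
\begin{equation}\label{orbit}
|x_u|\le C|x|e^{-au}\qquad(0\le u\le T).
\end{equation}
By the hypotheses and Lemma \ref{small}, there is $r_0>0$ such that, for $y\in\Gamma_+$ near $0$ and $v\le r_0$,
\begin{equation}\label{data}
[F]_{y,v}\le C(|y|+v)v,\qquad\|DF\|_{y,v}\le C,\qquad\|R\|_{y,v}\le C\exp(-c|y|^{-1/s}).
\end{equation}

\smallskip\noindent{\it The derivatives of the flow.} Let $r=r_1e^{-b^+T}$, with $r_1\le r_0/2$, and let $v(u)=[\psi_u]_{x,r}$. We claim that
\begin{equation}\label{radius}
v(u)\le2re^{bu}\le r_0\qquad(0\le u\le T).
\end{equation}
We have $v(0)=r$. As long as \eqref{radius} holds, variation of constants, the bound $|e^{uS}|\le e^{bu}$ and \eqref{data} give
$$e^{-bu}v(u)\le r+C\int_0^u\big(|x_p|+v(p)\big)e^{-bp}v(p)\,dp\le r+C(|x|+r_1)\,r .$$
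Here we used \eqref{orbit} and $\int_0^Tre^{bp}dp\le r_1/|b|$. For $B$ and $r_1$ small the right side is at most $3r/2$. The claim follows by continuity.

\smallskip\noindent{\it The pull-back.} The matrix $M_u=(D\psi_u)^{-1}$ satisfies $\pa_uM_u=-M_u(S+DF_u\circ\psi_u)$. By \eqref{data}, \eqref{radius} and Gronwall's lemma, $\|M_T\|_{x,r}\le e^{KT}$ for some constant $K$. Since $\psi_T^*R=M_T\,(R\circ\psi_T)$, the inequalities \eqref{orbit}--\eqref{radius} give
$$\|\psi_T^*R\|_{x,r}\le Ce^{KT}e^{-2cz},\qquad z:=e^{aT/s}.$$
Now $r^{-1}=r_1^{-1}z^\nu$ with $\nu=sb^+/a$. Therefore
$$|D^k\psi_T^*R(x)|\le Cr_1^{-k}k!^\beta\,\big(z^{\nu k}e^{-cz}\big)\big(e^{KT}e^{-cz}\big).$$
The first bracket is at most $C^kk!^\nu$ by \eqref{elem}, and the second is at most $Ce^{-T}$. Finally $\beta+\nu\le\gamma$.
\end{proof}

\subsection{The conjugacy}

By Lemma \ref{key} with $t=0$, the germ
$$IR=\int_0^\infty(e^{wS})^*R\,dw$$
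is $\gamma$-Gevrey and flat. The bracket of $S$ with the integrand is its derivative in $w$, so $[S,IR]=-R$.

\begin{prop}\label{wave}
Both $Y+R$ and $Y+IR$ are $\gamma$-Gevrey conjugate to $Y$.
\end{prop}
\begin{proof}
On $B$, let $W_t=(\phi^t)^*R$ in the first case and $W_t=\int_0^\infty(e^{wS}\circ\phi^t)^*R\,dw$ in the second. Then $W_0$ is $R$ or $IR$, each $W_t$ is flat, and $\pa_tW_t=[Y,W_t]$. In this proof the seminorms are those of order $\gamma$. Lemma \ref{key} gives $K$ and $\rho>0$ such that $\|W_t\|_{y,\rho}\le K\rho e^{-t}$ on $B$. In particular
$$|W_t(y)|\le Ke^{-t}|y|,\qquad[W_t]_{y,v}\le Ke^{-t}v\quad(v\le\rho).$$

Let $\Omega_t$ solve $\pa_t\Omega_t=W_t\circ\Omega_t$, with $\Omega_0=\Id$. By the first inequality, $\Omega_t$ maps $e^{-K}B$ into $B$ for all $t\ge0$. By the second one and Gronwall's lemma, $[\Omega_t]_{x,r}\le e^Kr<\rho$ for $x\in e^{-K}B$ and $r=e^{-K}\rho/2$. Hence $\|\pa_t\Omega_t\|_{x,r}\le K\rho e^{-t}$. So $\Omega_t$ converges, with all its derivatives, to a $\gamma$-Gevrey map $\Omega$, and $D\Omega(0)=\Id$. Moreover
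$$\pa_t\,\Omega_t^*(Y+W_t)=\Omega_t^*\big(\pa_tW_t+[W_t,Y+W_t]\big)=0 .$$
Letting $t\to\infty$ gives $\Omega^*Y=Y+W_0$.
\end{proof}

\section{Proof of Theorem \ref{flat}}

In case (ii) put $R=[S,X]$. In both cases $R$ is then flat and $\beta$-Gevrey. If $S$ is not a saddle, we may assume, after reversing time, that it is a sink. Then $\Gamma_+=\R^n$, and Proposition \ref{wave} with $Y=X$ gives the theorem, because $[S,X+IR]=0$ in case (ii). So let $S$ be a saddle.

\begin{lemm}\label{split}
We can write $R=R_++R_-$, where the germs $R_\pm$ are $\beta$-Gevrey, flat, and supported in $\Gamma_\pm$.
\end{lemm}
\begin{proof}
Take orthonormal coordinates in the stable and unstable spaces. Let $\theta_j$ be the cutoff of Lemma \ref{cutoff} with $\rho=2^{-j}$, and let
$$\chi_j^+=(\theta_j-\theta_{j+1})(x')\,\theta_j(x''),\qquad\chi_j^-=\theta_{j+1}(x')\,(\theta_j-\theta_{j+1})(x'').$$
Fix a large $j_0$. The sum $\sum_{j\ge j_0}(\chi_j^++\chi_j^-)$ telescopes to $1$ on a punctured neighborhood of $0$. On the support of $\chi_j^+$ we have $|x'|\ge2^{-j-1}$ and $|x|\le2^{1-j}\sqrt n$, so this support lies in $\Gamma_+$. Likewise that of $\chi_j^-$ lies in $\Gamma_-$. By Lemmas \ref{small} and \ref{cutoff}, for each $\eta>0$ there are $r$ and $C$ such that
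$$\sup_x\|\chi_j^\pm R\|_{x,r}\le C\exp\big((2^{1+1/s}\eta-c)\,2^{j/s}\big),$$
where $c$ does not depend on $\eta$. For small $\eta$ these bounds are summable. Set $R_\pm=\sum_{j\ge j_0}\chi_j^\pm R$. Each term vanishes near $0$, so the sums are flat.
\end{proof}

In case (i), let $U_\pm=R_\pm$. In case (ii), let
$$U_+=\int_0^\infty(e^{wS})^*R_+\,dw,\qquad U_-=-\int_0^\infty(e^{-wS})^*R_-\,dw .$$
Changing $S$ into $-S$ exchanges the two cones and preserves $\kappa$. So, by Section 3, the $U_\pm$ are flat and $\gamma$-Gevrey, and $[S,U_\pm]=-R_\pm$ in case (ii). Thus $X+U_++U_-$ is $X+R$ in case (i), and a $\gamma$-Gevrey normal form in case (ii).

Proposition \ref{wave} conjugates $X$ to $X+U_+$. We now apply it to $Y=-(X+U_+)$, with the datum $-R_-$ in case (i) and $R_-$ in case (ii). It conjugates $Y$ to $Y-U_-$, that is, $X+U_+$ to $X+U_++U_-$.

This second application requires $U_+$ to be $\beta$-Gevrey on $\Gamma_-$, which is clear in case (i). In case (ii), the ratio $|x'|/|x''|$ decreases at least like $e^{-aw}$ along $e^{wS}$. So $e^{wS}(\Gamma_-\setminus\{0\})$ misses $\Gamma_+$ for $w>w_0=2a^{-1}\ln\Lambda$. On $\Gamma_-$, the derivatives of $U_+$ are therefore those of the $\beta$-Gevrey germ $\int_0^{w_0}(e^{wS})^*R_+\,dw$. \qed

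\section{Proof of Theorem \ref{counter}}

The examples are time changes of a normal form, like the divergent examples in \cite{Fra} and \cite[Section 2]{Sto}. The point is that the Taylor series of a conjugacy is forced all along the stable manifold, and can be worse there than at the origin.

Write the points of $\R^n$ as $(\xi,y)$ with $y\in\R$, and let $E=\{y=0\}$. We take
\begin{align*}
\text{either}\quad&n=2,\quad\xi=x,\quad P=-x\pa_x,\\
\text{or}\quad&n=3,\quad\xi=(x,z),\quad P=-x\pa_x+(x^2-2z)\pa_z .
\end{align*}
The orbits $\xi(t)$ of $P$ are $O(e^{-t})$. Let $b>0$ be irrational, and let $h$ be a smooth function vanishing on $E$, with Taylor series $\sum_{k\ge1}h_k(\xi)y^k$ in $y$. Set
$$Y=P+by\pa_y,\qquad X=\frac{Y}{1+h}.$$
The only nonlinear resonant monomial is $x^2\pa_z$, for $n=3$. In particular $X$ is formally linearizable when $n=2$.

\begin{lemm}\label{rigid}
Let $f_k$, $k\ge1$, be smooth functions on $E$ with $(P+bk)f_k=h_k$. Suppose that $X$ is $\gamma$-Gevrey conjugate to a smooth normal form. Then the formal series $f=\sum_{k\ge1}f_k(\xi)y^k$ is $(\gamma-1)$-Gevrey in $y$, for every small $\xi$ with $x\ne0$.
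\end{lemm}
\begin{proof}
Let $DH\cdot X=N\circ H$, where $H$ is $\gamma$-Gevrey and $N$ is a normal form. Since $DH(0)$ commutes with $S$, we may assume that $DH(0)=\Id$.

The Taylor series of $N$ is $S$, plus a multiple of $x^2\pa_z$ if $n=3$. The difference $Z$ between $N$ and this polynomial is flat and commutes with $S$. So $Z=(e^{tS})^*Z$ near each small point $p\in E$, for every $t\ge0$. Hence
$$|D^kZ(p)|\le e^{C(k+1)t}|D^kZ(e^{tS}p)|\longrightarrow0\qquad(t\to\infty).$$
Thus $Z$ vanishes to infinite order on $E$. In particular the last component of $N$ is $(b+o(1))y$, so an orbit of $N$ which stays near $0$ and tends to $0$ lies in $E$. Since $X=P$ on $E$, it follows that $H(E)\subset E$. Therefore $Z\circ H$ also vanishes to infinite order on $E$.

The first component of the conjugacy equation now gives $YH_1=-(1+h)H_1$, as formal series in $y$ with smooth coefficients. We also have $Yf=h$ and $Yx=-x$. So $G=H_1e^f-x=\sum_{k\ge0}G_k(\xi)y^k$ satisfies $YG=-G$, that is,
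$$PG_k=-(1+bk)G_k .$$
If $G_k$ were not flat at $0$, its lowest homogeneous part would be an eigenvector of the linear part of $P$, with eigenvalue $-1-bk$. For $k\ge1$ this is impossible, since the eigenvalues are integers. For $k=0$ this part would be a multiple of $x$, which $DH(0)=\Id$ excludes. So $G_k$ is flat, and
$$G_k(\xi)=e^{(1+bk)t}G_k(\xi(t))\longrightarrow0\qquad(t\to\infty).$$
Hence $G=0$, and $f(\xi,\cdot)$ is the Taylor series of the $\gamma$-Gevrey function $-\ln(H_1(\xi,\cdot)/x)$.
\end{proof}

In the three examples, $x>0$ is small and fixed, and $c$ may depend on $x$.

\medskip\noindent{\bf Proof of (a).} Let $n=2$ and $s=\alpha-1$. Let $\zeta(x)=\exp(-x^{-1/s})$ for $x>0$, and $\zeta(x)=0$ otherwise; this function is $\alpha$-Gevrey (see the appendix). By Lemma \ref{borel}, there is an $\alpha$-Gevrey function $g$ with Taylor series $\sum_{k\ge1}k!^sy^k$. Take $h=\zeta(x)g(y)$. Then $X$ is $\alpha$-Gevrey and $X-S$ is flat. As $\zeta$ is flat, the functions
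$$f_k(x)=-k!^s\int_0^\infty e^{bkt}\zeta(e^{-t}x)\,dt$$
are smooth, and they solve $(P+bk)f_k=k!^s\zeta$. For large $k$, keep only the interval of length $\ln2$ on which $k^{-s}\le e^{-t}x\le2k^{-s}$. This gives
$$|f_k(x)|\ge k!^s\,(xk^s/2)^{bk}e^{-k}\ln2\ \ge\ c^kk!^{s(1+b)} .$$
By Lemma \ref{rigid}, $\gamma-1\ge s(1+b)$. \qed

\medskip\noindent{\bf Proof of (b).} Let $n=3$, let $q=q_k$ be the integer nearest to $bk/2$, and let $h=\sum_{k\ge1}z^{q_k}y^k$, which is analytic. Put $\varepsilon=bk-2q$, so that $0<|\varepsilon|\le1$. On the span of the monomials $x^{2j}z^{q-j}$, the operator $P+bk$ equals $\varepsilon+x^2\pa_z$. So we can take
$$f_k=\sum_{j=0}^q(-1)^j\varepsilon^{-j-1}(x^2\pa_z)^jz^q .$$
Then $|f_k(x,0)|\ge q!\,x^{2q}\ge c^kk!^{b/2}$. By Lemma \ref{rigid}, $\gamma-1\ge b/2$. \qed

\medskip\noindent{\bf Proof of (c).} Choose an irrational $\vartheta\in(0,1)$ whose convergents have denominators $k_0=1$, $k_1=2,\dots$ with
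$$k_j^{\beta k_j}\le k_{j+1}\le3k_j^{\beta k_j}.$$
For $j\ge1$ it suffices to take $\lceil k_j^{\beta k_j-1}\rceil$ as the next partial quotient. Recall \cite{Khi} that $\dist(k_j\vartheta,\mathbb Z)\le1/k_{j+1}$, and that $\dist(k\vartheta,\mathbb Z)\ge1/(2k_{j+1})$ for $1\le k<k_{j+1}$.

Let $n=2$ and $b=m+\vartheta$, where $m$ is a positive integer. A nonzero divisor $kb-\ell$ of modulus less than $1$ has $k\ge1$ and $mk\le\ell\le|Q|$. Hence $\ln(1/\omega_{p+1})\le\sum_{mk_j\le2^{p+1}}\ln(2k_{j+1})$. Summing over $p$,
$$B_q\le\frac4m\sum_{k_j\le2^{q+1}}\frac{\ln(2k_{j+1})}{k_j}\le\frac4m\sum_{k_j\le2^{q+1}}\Big(\beta\ln k_j+\frac{\ln6}{k_j}\Big)\le\frac{C(q+1)}m .$$
The last step uses $k_{j+1}\ge k_j^2$, and $C$ does not depend on $m$. So $(\omega_{\beta,1})$ holds for large $m$.

Let $\ell_k$ be the integer nearest to $kb$. Take the analytic function $h=\sum_{k\ge1}x^{\ell_k}y^k$, and $f_k=x^{\ell_k}/(kb-\ell_k)$. For $k=k_j$ we have $|f_k(x)|\ge c^kk^{\beta k}$. By Lemma \ref{rigid}, a $\gamma$-Gevrey linearization has $\gamma\ge\beta+1$. \qed

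\begin{rem}
Maps suffer the same loss. Let $\phi^t$ be the flow of example (a), with $b$ a quadratic irrational. It is $\alpha$-Gevrey, uniformly for $t\in[0,1]$ \cite{Kom80}, and the multipliers $e^{-1},e^b$ of $\phi^1$ satisfy a Siegel condition. If an $\alpha$-Gevrey map $H$ with $DH(0)=\Id$ satisfied $H\circ\phi^1=e^SH$, then $\int_0^1e^{-tS}H\circ\phi^t\,dt$ would be an $\alpha$-Gevrey linearization of $X$. So the Gevrey case of the main theorem of \cite{Po}, as stated in its arXiv version, also needs a correction for saddles.
\end{rem}

\appendix
\section{Facts about Gevrey functions}

Let $\beta=1+s>1$. We write $|D^kf(x)|$ for the norm of a $k$-linear map, and use the seminorms of Section 3. A map $f$ is $\beta$-Gevrey on a set exactly when $\|f\|_{x,r}$ is bounded there for some $r>0$. The same then holds for $Df$. For $\nu\ge0$ and $c>0$, the inequality $z^k\le k!\,e^z$ gives, after rescaling,
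\begin{equation}\label{elem}
z^{\nu k}e^{-cz}\le C^kk!^\nu\qquad(z>0,\ k\ge0).
\end{equation}
The following rules are standard; see \cite{MS,Po}.

\begin{lemm}\label{rules}
We have $\|fg\|_{x,r}\le\|f\|_{x,r}\|g\|_{x,r}$, and $[f\circ g]_{x,r}\le[f]_{g(x),v}$ with $v=[g]_{x,r}$. Both remain true if all sums are truncated at the same order.
\end{lemm}
\begin{proof}
The first inequality follows from Leibniz's formula. For the second, composing Taylor series gives
$$\frac{|D^k(f\circ g)|}{k!}\le\sum_{j\ge1}\frac{|(D^jf)\circ g|}{j!}\sum_{\substack{k_1+\dots+k_j=k\\k_i\ge1}}\ \prod_i\frac{|D^{k_i}g|}{k_i!}.$$
Divide by $k!^s$ and use $j!\,k_1!\cdots k_j!\le k!$. This holds because there are at least $j!$ ordered partitions of $\{1,\dots,k\}$ into blocks of sizes $k_1,\dots,k_j$.
\end{proof}

Products and compositions of $\beta$-Gevrey germs are therefore $\beta$-Gevrey. So is the inverse of a $\beta$-Gevrey germ of diffeomorphism \cite{Kom79}.

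\begin{lemm}\label{small}
If $R$ is flat and $\beta$-Gevrey, there are $r,c,C>0$ such that $\|R\|_{x,r}\le C\exp(-c|x|^{-1/s})$ near $0$.
\end{lemm}
\begin{proof}
Taylor's formula and $(k+j)!\le2^{k+j}k!\,j!$ give a constant $A$ with
$$|D^kR(x)|\le A^{k+1}k!^\beta(Aj^s|x|)^j\qquad\text{for all }j,k .$$
Take $j=\lfloor(eA|x|)^{-1/s}\rfloor$, so that the last factor is at most $e^{-j}$, and $r=1/(2A)$.
\end{proof}

Let $\zeta(t)=\exp(-t^{-1/s})$ for $t>0$, and $\zeta(t)=0$ otherwise. Cauchy's estimate on a disc of center $t$ and radius $ct$, with $c$ small, gives $|\zeta^{(k)}(t)|\le k!\,(ct)^{-k}\exp(-t^{-1/s}/2)$. By \eqref{elem}, $\zeta$ is $\beta$-Gevrey on $\R$. It yields cutoffs of the kind used by Bruna \cite{Bruna}.

\begin{lemm}\label{cutoff}
For each $\eta>0$ there are $r,C>0$ with the following property. For each $\rho\in(0,1]$ there is a function $\theta$ on $\R^d$, equal to $1$ on $[-\rho,\rho]^d$ and supported in $[-2\rho,2\rho]^d$, such that $\sup_x\|\theta\|_{x,r}\le C\exp(\eta\rho^{-1/s})$.
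\end{lemm}
\begin{proof}
Taking products, we may assume that $d=1$. For fixed $L$, the function $\varphi(t)=\zeta(L(t-\rho))\,\zeta(L(2\rho-t))$ is $\beta$-Gevrey on $\R$, uniformly in $\rho$. It is supported in $[\rho,2\rho]$, and its integral $J$ is at least $\frac\rho3\exp(-2(L\rho/3)^{-1/s})$. For $L$ large, $J^{-1}\le C\exp(\eta\rho^{-1/s})$. Set $\theta(x)=J^{-1}\int_{|x|}^\infty\varphi$.
\end{proof}

The last lemma is the classical Borel theorem for Gevrey classes \cite{Carl,Bruna}.

\begin{lemm}\label{borel}
Every $s$-Gevrey formal series is the Taylor series of a $\beta$-Gevrey germ.
\end{lemm}
\begin{proof}
Omit the constant term and write the series as $\sum_{k\ge1}P_k$. Here $P_k$ is homogeneous of degree $k$, and its symmetric $k$-linear form has norm at most $A^kk!^s$. Then
$$\|P_k\|_{x,r}\le A^k\sum_{j=0}^k\binom kj\Big(\frac{k!}{j!}\Big)^s|x|^{k-j}r^j\le A^k(k^s|x|+r)^k .$$
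Let $\theta_k$ be the cutoff of Lemma \ref{cutoff} for $\rho=\varepsilon k^{-s}$ and $\eta=\varepsilon^{1/s}$. We get $\sup_x\|\theta_kP_k\|_{x,r}\le C\big(eA(2\sqrt n\,\varepsilon+r)\big)^k$. This is summable if $\varepsilon$, and then $r$, are small. The sum $\sum\theta_kP_k$ is the required function.
\end{proof}

\begin{thebibliography}{Kom80}

\bibitem[Ber23]{Ber} P. Bernard, The Siegel--Bruno linearization theorem, {\em Regul. Chaotic Dyn.} 28 (2023), 756--762.

\bibitem[Bru72]{Bruno} A. D. Bruno, Analytical form of differential equations, {\em Trans. Moscow Math. Soc.} 25 (1971), 131--288; 26 (1972), 199--239.

\bibitem[Bru80]{Bruna} J. Bruna, An extension theorem of Whitney type for non-quasi-analytic classes of functions, {\em J. London Math. Soc.} (2) 22 (1980), 495--505.

\bibitem[Car61]{Carl} L. Carleson, On universal moment problems, {\em Math. Scand.} 9 (1961), 197--206.

\bibitem[Car03]{Car} T. Carletti, The Lagrange inversion formula on non-Archimedean fields. Non-analytical form of differential and finite difference equations, {\em Discrete Contin. Dyn. Syst.} 9 (2003), 835--858.

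\bibitem[Che63]{Chen} K.-T. Chen, Equivalence and decomposition of vector fields about an elementary critical point, {\em Amer. J. Math.} 85 (1963), 693--722.

\bibitem[CM00]{CM} T. Carletti and S. Marmi, Linearization of analytic and non-analytic germs of diffeomorphisms of $(\mathbb C,0)$, {\em Bull. Soc. Math. France} 128 (2000), 69--85.

\bibitem[Fra95]{Fra} J.-P. Fran\c coise, {\em G\'eom\'etrie analytique et syst\`emes dynamiques}, PUF, Paris, 1995.

\bibitem[GM26]{GM} J. P. Gaiv\~ao and T. Morgadinho, A KAM-type proof of the Siegel--Brjuno linearization theorem in ultradifferentiable classes, arXiv:2612.15299.

\bibitem[IL05]{IL} G. Iooss and E. Lombardi, Polynomial normal forms with exponentially small remainder for analytic vector fields, {\em J. Differential Equations} 212 (2005), 1--61.

\bibitem[IY91]{IY} Yu. S. Il'yashenko and S. Yu. Yakovenko, Finitely smooth normal forms of local families of diffeomorphisms and vector fields, {\em Uspekhi Mat. Nauk} 46 (1991), no. 1, 3--39.

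\bibitem[Khi64]{Khi} A. Ya. Khinchin, {\em Continued fractions}, University of Chicago Press, 1964.

\bibitem[Kom79]{Kom79} H. Komatsu, The implicit function theorem for ultradifferentiable mappings, {\em Proc. Japan Acad. Ser. A} 55 (1979), 69--72.

\bibitem[Kom80]{Kom80} H. Komatsu, Ultradifferentiability of solutions of ordinary differential equations, {\em Proc. Japan Acad. Ser. A} 56 (1980), 137--142.

\bibitem[LS10]{LS} E. Lombardi and L. Stolovitch, Normal forms of analytic perturbations of quasihomogeneous vector fields: rigidity, invariant analytic sets and exponentially small approximation, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 43 (2010), 659--718.

\bibitem[MS02]{MS} J.-P. Marco and D. Sauzin, Stability and instability for Gevrey quasi-convex near-integrable Hamiltonian systems, {\em Publ. Math. IH\'ES} 96 (2002), 199--275.

\bibitem[Nel69]{Nel} E. Nelson, {\em Topics in dynamics I: Flows}, Princeton University Press, 1969.

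\bibitem[P\"os21]{Po} J. P\"oschel, On the Siegel--Sternberg linearization theorem, {\em J. Dynam. Differential Equations} 33 (2021), 1399--1425; arXiv:1702.03691.

\bibitem[Rou75]{Rou} R. Roussarie, Mod\`eles locaux de champs et de formes, {\em Ast\'erisque} 30 (1975).

\bibitem[Ste58]{Ste} S. Sternberg, On the structure of local homeomorphisms of Euclidean $n$-space, II, {\em Amer. J. Math.} 80 (1958), 623--631.

\bibitem[Sto13]{Sto} L. Stolovitch, Smooth Gevrey normal forms of vector fields near a fixed point, {\em Ann. Inst. Fourier} 63 (2013), 241--267. Statements are numbered as in arXiv:1401.1616.

\bibitem[Wu16]{Wu} H. Wu, Gevrey smooth topology is proper to detect normalization under Siegel type small divisor conditions, {\em Math. Z.} 284 (2016).

\end{thebibliography}
\end{document}
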